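# Finite Fields and the Aging of the Remanent Magnetization in a Mean-Field Spin Glass

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A spin glass which has been cooled in a field $H$, and kept there for a time $t_w$, stays magnetized long after the field has been cut. The longer one has waited, the more slowly this thermo-remanent magnetization (TRM) decays. Vincent, Hammann, Ocio, Bouchaud and Cugliandolo [1] showed that the measured curves are the sum of a stationary and an aging term,

$$M(t+t_w,t_w)\simeq M_F(t)+M_A\!\left(\frac{h(t_w)}{h(t+t_w)}\right). \tag{1}$$

They took this form from mean-field models with a single aging scale [2]. Their data are slightly "sub-aging": the decay time grows as $t_w^\mu$ with $\mu<1$. Among the possible causes they named the finite amplitude of the field. The theory could not address this point, since (1) is derived in linear response, where $H$ goes to zero *before* $t_w$ goes to infinity.

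Experiments have gone well beyond that limit. A larger field makes the sample look younger, and the effect is used to count correlated spins [3–5]. The microscopic side is less advanced. In the spherical $p=2$ model, a field suppresses aging altogether [6]. For a particle in a random potential at zero temperature, Thalmann argued by scaling that the linear response to a force $F$ fails after a time $F^{-3}$ [7]. Field cycles are discussed qualitatively in [8]. For the spherical model with $p\ge3$, the prototype behind (1), aging survives in a small field [9]. One might therefore expect (1) to hold there with field-dependent functions.

In this paper we prove that it does not. In this model, *the TRM left by any finite field decays within a time which stays bounded as $t_w\to\infty$*. This holds at every temperature and for every cooling procedure, and the proof uses no aging ansatz. At zero temperature we also obtain explicit bounds in terms of $H^3t$. The reason is that a magnetized configuration lies strictly above the threshold energy, and the dynamics cannot remain there.

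The results are stated in Sect. 2 and proved in Sects. 3–5. In Sect. 6 we give a heuristic formula for the crossover from (1) to the finite-field regime.

## 2 The Remanent Magnetization in and beyond Linear Response

### 2.1 The Model and the Procedure

We consider $N$ real spins with $\sum_iS_i^2=N$ and a centred Gaussian energy of covariance

$$\overline{\mathcal H(S)\mathcal H(S')}=\frac{N}{p(p-1)}\left(\frac{S\cdot S'}{N}\right)^p,\qquad p\ge3 .$$

We write $k=p-1$. The spins follow Langevin dynamics from a random configuration at time zero.

A *history* consists of a time $t_w$ and, on $[0,t_w]$, a piecewise continuous temperature $T(s)\ge0$ and uniform field $H(s)\ge0$. After $t_w$ the field is zero and the temperature has a fixed value $T$. If $m$ is the magnetization per spin, the TRM is $M(t+t_w,t_w)=m(t+t_w)$ and the field-cooled value is $M_{fc}=m(t_w)$.

For $N\to\infty$ the dynamics reduces to that of one spin [2, 9],

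$$\dot x=-z(t)x+\int_0^tC(t,s)^{k-1}R(t,s)\,x(s)\,ds+\xi(t)+\eta(t)+H(t). \tag{2}$$

Here $C(t,s)=\langle x(t)x(s)\rangle$, and $z$ enforces $C(t,t)=1$. The variables $x(0)$, $\xi$ and $\eta$ are independent centred Gaussians, with covariances $1$, $C(t,s)^k/k$ and $2T(t)\delta(t-s)$. The response obeys

$$\partial_tR(t,s)=-z(t)R(t,s)+\int_s^tC(t,r)^{k-1}R(t,r)R(r,s)\,dr,\qquad R(s,s)=1 . \tag{3}$$

With $e=-\langle\mathcal H\rangle/N$, one has

$$m(t)=\int_0^tR(t,s)H(s)\,ds,\qquad e(t)=\frac1k\int_0^tR(t,s)C(t,s)^k\,ds,\qquad z=T+pe+Hm . \tag{4}$$

Our starting point is the standard one: at fixed times, the averaged energy, magnetization, correlation and integrated response converge to the solution of these equations. Mathematical derivations for constant $T$ and $H$, through a soft form of the constraint, are given in [10, 11].

Solving (2) by means of $R$ gives

$$C(t,s)=C_0(t,s)+\frac1k\int_0^t\!\!\int_0^sR(t,r)R(s,r')\,C(r,r')^k\,dr'\,dr, \tag{5}$$

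$$C_0(t,s)=m(t)m(s)+R(t,0)R(s,0)+2\int T(r)R(t,r)R(s,r)\,dr .$$

With $z$ regarded as given, the iteration of (3)–(5) produces only non-negative terms. Moreover, for $t>s$, $C(t,s)$ obeys the linear equation (3) with an extra non-negative source. Hence

$$0\le R(t,s)\le C(t,s)\le1,\qquad m\ge0,\qquad C(t,s)\ge m(t)m(s). \tag{6}$$

### 2.2 Linear Response

Aging occurs below the temperature $T_d$ given by $kT_d^2=\max_{0<C<1}(1-C)C^{k-1}$. Let $q$ be the largest root in $(0,1]$ of $(1-q)^2q^{k-1}=T^2$. Let $\chi=(1-q)/T$, which equals 1 at $T=0$. The asymptotic solution of [2] gives

$$M_A=(p-2)\chi H\,\frac{h(t_w)}{h(t+t_w)},\qquad M_{fc}=(p-1)\chi H . \tag{7}$$

According to (7), an infinitely old sample keeps a finite fraction of $M_{fc}$ for ever.

### 2.3 Finite Fields

We shall prove the following three statements. The letter $c$ denotes positive constants which depend only on $p$ and, where $T>0$, on $T$.

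- **Result 1 (all temperatures).** For each $T\ge0$ there is a function $\omega_T(L)$, tending to zero as $L\to\infty$, such that for *every* history and every $s\ge t_w$,
$$\frac1L\int_s^{s+L}m(t)\,dt\le\omega_T(L). \tag{8}$$
In contrast, for a constant field and a constant temperature $T<T_d$,
$$\limsup_{t_w\to\infty}\ \lim_{H\to0}\ \frac{M(t+t_w,t_w)}{H}\ge c\qquad\text{for every }t. \tag{9}$$

- **Result 2 (zero temperature, decay).** Let $T=0$ after the cut. Let $H$ be the largest field applied, and let $\bar\chi\ge1$ be any bound on the susceptibility $\int_0^sR(s,r)\,dr$ for $s\le t+t_w$. For every history and every $t\ge2$,
$$M(t+t_w,t_w)^p\le c\,\frac{\ln t}{t^{2/3}},\qquad\left(\frac{M(t+t_w,t_w)}{\bar\chi H}\right)^{p+1}\le c\,\frac{\ln t}{(H^3t)^{2/3}} . \tag{10}$$

- **Result 3 (zero temperature, persistence).** Let $T=0$ throughout, let the field be constant until $t_w\ge2$, and put $\varepsilon_0=c\,t_w^{-2/3}\ln t_w+pHM_{fc}$. Then
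$$\frac{M(t+t_w,t_w)}{H}\ge\frac{p-2}{p}-c\sqrt{\varepsilon_0}\qquad\text{for }t\le1/\varepsilon_0 . \tag{11}$$

Result 1 rules out (1) at any fixed field. Indeed, $h(t_w)/h(t+t_w)\to1$ as $t_w\to\infty$ at fixed $t$, for full aging as well as for both sub-aging clocks of [1]. Since $M_F(t)\to0$, (8) forces the amplitude $M_A(1^-)$ of the aging term to vanish.

In Result 2, $\bar\chi H$ plays the role of the experimental normalization $M_{fc}$. We do not prove that $\bar\chi$ stays bounded, as it does in (7), and the inequalities do not require it. If it does, a remanence of order $H$ in a very old sample has a lifetime between $H^{-2}$ and $H^{-3}\ln^{3/2}(1/H)$, up to constants.

## 3 The Energy Cost of a Remanence

### 3.1 Formulation and Definitions

Iterating (5) expands $C$ in tree diagrams. We treat these trees as orthogonal directions in a Hilbert space, as has been done for iterative algorithms in [12].

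Let $V_0$ be the orthogonal sum of $L^2(\mathbb R_+)$ and of two lines, with unit vectors $u$ and $u'$. These represent the noise, the field and the initial condition. The spaces $V_{n+1}=V_0\oplus V_n^{\otimes k}$ are nested, and we call $V$ the completion of their union. Then $V=V_0\oplus G(V^{\otimes k})$, where $G$ is an isometry. The projectors $P_n$ onto $V_n$ satisfy

$$P_0G=0,\qquad P_{n+1}G=GP_n^{\otimes k}. \tag{12}$$

Define

$$x^{(0)}(t)=m(t)u+R(t,0)u'+\sqrt{2T(\cdot)}\,R(t,\cdot),$$

$$x^{(n+1)}(t)=x^{(0)}(t)+k^{-1/2}G\int_0^tR(t,s)\,x^{(n)}(s)^{\otimes k}ds .$$

By induction, $P_nx^{(n+1)}=x^{(n)}$. The scalar products $\langle x^{(n)}(t),x^{(n)}(s)\rangle$ are the successive iterates of (5). They are non-negative, increasing and at most $C$. They converge to $C$, because the Volterra equation (5) has only one bounded solution. Thus $x^{(n)}(t)$ tends to a unit vector

$$x(t)=x^{(0)}(t)+k^{-1/2}G\Lambda(t),\qquad\Lambda(t)=\int_0^tR(t,s)\,x(s)^{\otimes k}ds, \tag{13}$$

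with $\langle x(t),x(s)\rangle=C(t,s)$, $\langle u,x(t)\rangle=m(t)$ and $\langle P_nx(t),x(s)\rangle\ge0$.

This vector obeys (2), with $\xi=k^{-1/2}Gx^{\otimes k}$ and with the field along $u$. The integral of $\eta$ over an interval is $\sqrt{2T}$ times the indicator function of that interval.

For any $y\in V$ we set

$$\mathcal E(y)=k^{-1/2}\langle y,Gy^{\otimes k}\rangle,\qquad d(y)=\frac2p|y|^p-\mathcal E(y).$$

By (4) and (13), $\mathcal E(x(t))=e(t)$. The zero-temperature threshold energy of [2] is $-2/p$, so $d$ measures the height above threshold.

### 3.2 A General Inequality

Let $P_0y\neq0$. We use the notation

$$q_n=|P_ny|^2,\quad g(s)=s^{(k-1)/2},\quad w_n=g(q_n),\quad Q_n=P_n^{\otimes k}-P_{n-1}^{\otimes k},\quad\Lambda=\sqrt k\,G^*y,$$

with $P_{-1}=0$. By (12),

$$k\,\mathcal E(y)=\sum_{n\ge0}\langle Q_n\Lambda,Q_ny^{\otimes k}\rangle,\qquad|Q_n\Lambda|^2=k(q_{n+1}-q_n),\qquad|Q_ny^{\otimes k}|^2=q_n^k-q_{n-1}^k .$$

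Put $D_n=Q_n(\Lambda-y^{\otimes k}/w_n)$. Expanding $|D_n|^2$ gives

$$2\mathcal E(y)=\sum_nw_n(q_{n+1}-q_n)+\sum_n\frac{q_n^k-q_{n-1}^k}{kw_n}-\frac1k\sum_nw_n|D_n|^2 .$$

The $n$-th term of the second sum equals $\int_{q_{n-1}}^{q_n}g^2/w_n$, which is at most $\int_{q_{n-1}}^{q_n}g$. The first sum is a lower Riemann sum for $\int_0^{|y|^2}g=(2/p)|y|^p$. It falls short of this integral by

$$J=\int_0^{q_0}g(s)\,ds+\sum_n\int_{q_n}^{q_{n+1}}[g(s)-g(q_n)]\,ds .$$

Therefore

$$2d(y)\ge J+\frac1k\sum_nw_n|D_n|^2 . \tag{14}$$

Since $J\ge(2/p)q_0^{p/2}$ and $q_0\ge\langle u,y\rangle^2$, we obtain

$$|\langle u,y\rangle|^p\le p\,d(y). \tag{15}$$

By continuity this holds for all $y$. In particular $0\le e\le2/p$.

Inequality (15) is an elementary counterpart, within the dynamical equations, of the algorithmic threshold of [13, 14].

### 3.3 A Sharper Inequality for Weak Fields

Take $y=x(t)$, and write $m=m(t)$ and $d=d(y)$. Let $H$ and $\bar\chi\ge1$ bound the field and the susceptibility up to time $t$, and put $Y=\bar\chi^{\,p}H^k$. Since $m(s)\le\bar\chi H$, both $m^k$ and $\int_0^tR(t,s)m(s)^kds$ are at most $Y$. We claim that

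$$m^{p+1}\le c\,Yd . \tag{16}$$

A remanence of order $H$ thus costs an energy of order $H^2$, where (15) gave only $H^p$.

Fix a level $\nu$. For $Z$ in the range of $P_\nu^{\otimes k}$, (14) and the Cauchy–Schwarz inequality give

$$\Big|\langle\Lambda,Z\rangle-\sum_{n\le\nu}\frac{\langle Q_ny^{\otimes k},Z\rangle}{w_n}\Big|^2\le2kd\sum_{n\le\nu}\frac{|Q_nZ|^2}{w_n}. \tag{17}$$

We use this twice, writing $\varphi(s)=\langle x(s),P_\nu y\rangle\ge0$.

- Let $Z=u\otimes(P_\nu y)^{\otimes(k-1)}$. Then $|Q_nZ|^2=w_n^2-w_{n-1}^2$, and $\langle Q_ny^{\otimes k},Z\rangle$ is $m$ times this number. The sum $\sum_{n\le\nu}(w_n^2-w_{n-1}^2)/w_n$ lies between $w_\nu$ and $2w_\nu$. Hence
$$\int_0^tR(t,s)\,m(s)\,\varphi(s)^{k-1}ds\ge mw_\nu-2\sqrt{kd\,w_\nu}.$$

- Let $Z=(P_\nu y)^{\otimes k}$. Both sums in (17) equal $\sum_{n\le\nu}(q_n^k-q_{n-1}^k)/w_n\le2q_\nu^{p/2}$. Hence, if $d\le q_\nu^{p/2}$,
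$$\int_0^tR(t,s)\,\varphi(s)^kds\le c\,q_\nu^{p/2}.$$

By Hölder's inequality, the first integral is then at most $cY^{1/k}q_\nu^{p(k-1)/2k}=cY^{1/k}w_\nu^{1+1/k}$. Thus

$$m\le c\,(Yw_\nu)^{1/k}+2\sqrt{kd/w_\nu}\qquad\text{whenever }d\le q_\nu^{p/2}. \tag{18}$$

It remains to choose $\nu$. We may assume $m>0$. Define $\theta$ by $g(\theta)=c_1m^k/Y$. We take $c_1$ so small that $2\theta<1$ and that the first term on the right of (18) is at most $m/2$ whenever $q_\nu\le2\theta$.

If no $q_n$ lies in $[\theta,2\theta]$, then $2d\ge J\ge\int_\theta^{2\theta}[g(s)-g(\theta)]\,ds=c\,\theta^{p/2}$. With a small enough constant $c_2$, there are therefore two cases.

- If $d<c_2\theta^{p/2}$, some $q_\nu$ lies in $[\theta,2\theta]$. Then (18) gives $m^2\le16kd/g(\theta)$, which is (16).
- If $d\ge c_2\theta^{p/2}$, then $m^k\le cYd^{(k-1)/p}$. By (15), $m^2\le(pd)^{2/p}$. The product of these two inequalities is again (16).

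## 4 Positive Temperatures: Separating the Fast and the Slow Motion

Langevin dynamics is known to approach the threshold energy in the limit $T\to0$ [15]. We need an exact statement at fixed $T>0$, and we shall obtain it for the time average of $x(t)$.

### 4.1 The Stationary Regime

**Entropy Production.** At finite $N$, let $\rho_t$ be the density of the spins with respect to the uniform probability on the sphere. After the cut, the free energy $\int\rho_t(\mathcal H+T\ln\rho_t)$ decreases at the rate $\int\rho_t|v|^2$, where $v=-\nabla\mathcal H-T\nabla\ln\rho_t$. It is bounded below by $\min\mathcal H$.

At time $t_w+1$ we have $\int\rho\ln\rho\le\max|\nabla\mathcal H|^2/4T+cN$, whatever the history. By convexity it is enough to check this for a given configuration at $t_w$. The first term then bounds the relative entropy with respect to free diffusion, by Girsanov's formula. The second bounds the logarithm of the free heat kernel.

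The disorder averages of $\max|\mathcal H|$ and $\max|\nabla\mathcal H|^2$ are $O(N)$ [10]. Hence $\sigma_N=\overline{\int\rho_t|v|^2}/N$ satisfies

$$\int_{t_w+1}^\infty\sigma_N(t)\,dt\le c\qquad\text{for all histories.} \tag{19}$$

For any observable $O$, $d\langle O\rangle/dt=\langle\nabla O\cdot v\rangle$. Likewise, an integration by parts gives $\partial_sC(t,s)-TR(t,s)=\overline{\langle S(t)\cdot v(s)\rangle}/N$ for $s<t$. Therefore

$$|\dot e|\le c\sqrt{\sigma_N},\qquad|\dot m|\le\sqrt{\sigma_N},\qquad|\partial_sC(t,s)-TR(t,s)|\le\sqrt{\sigma_N(s)} . \tag{20}$$

The last bound is that of Cugliandolo, Dean and Kurchan [16].

For each history, let the measure $\sigma$ be a limit point of $\sigma_N\,dt$ as $N\to\infty$. The bounds (20), integrated over a closed interval $I$, pass to the limit with right-hand side $c\sqrt{|I|\,\sigma(I)}$.

**Choice of the Times.** Suppose that (8) fails. Then there are $m_0>0$, a sequence of histories, and intervals of length $L_j\to\infty$ on which the mean of $m$ is at least $2m_0$. Since $m\le1$, we have $m\ge m_0$ on a set of measure at least $m_0L_j$.

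By (19), the integral over $t$ of $\sigma([t-\sqrt{L_j},t+\sqrt{L_j}])$ is at most $c\sqrt{L_j}$. We can therefore choose $t_j\ge t_w+1+\sqrt{L_j}$ such that

$$m(t_j)\ge m_0,\qquad\sigma([t_j-\sqrt{L_j},\,t_j+\sqrt{L_j}])\to0 .$$

We take $t_j$ as the new origin of time.

**The Limit.** Along a subsequence, (20) shows that $e$, $z=T+pe$ and $m$ tend to constants, uniformly on bounded intervals. The limit of $m$ is some $m_*\ge m_0$.

The drift in (2) is bounded in $V$, since the memory term is the contraction of $\Lambda(t)$ with $x(t)^{\otimes(k-1)}$ and $|\Lambda|\le\sqrt k$. So $C$ is equicontinuous, and it converges along a further subsequence. By (3), $R$ converges too.

The limits obey (3) with constant $z$, together with $C(t,s)=1-T\int_s^tR(t,r)\,dr$. This closed system is invariant under time translations. By Grönwall's lemma in the variable $t-s$, its bounded solution is unique. Hence $C=C_F(t-s)$ and $R=R_F(t-s)=-C_F'(t-s)/T$.

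By (6), $C_F$ decreases to a limit $q\ge m_*^2$. Put

$$\chi=\int_0^\infty R_F=\frac{1-q}{T},\qquad\hat\Sigma=\int_0^\infty C_F^{k-1}R_F=\frac{1-q^k}{kT},\qquad a=ke-\frac{1-q^p}{pT}.$$

By (4), $a$ is the part of $ke$ which comes from the remote past.

Integrating (3) over all time differences gives $z=1/\chi+\hat\Sigma$. We equate this to $T+pe$ and use $1/\chi-T=q/\chi$, to find

$$\frac q\chi=\frac{\chi q^k}{k}+\frac pk\,a . \tag{21}$$

### 4.2 The Slow Part

Let $y=\tau^{-1}\int_0^\tau x(t)\,dt$ and $\varphi(r)=\langle x(r),y\rangle\ge0$. Below, $o(1)$ refers to $j\to\infty$ followed by $\tau\to\infty$.

Since $C_F$ decreases to $q$, we have $\varphi(r)=q+o(1)$ uniformly for $|r|\le\tau$, and $|y|^2=q+o(1)$. Consequently

$$\Big|\frac1\tau\int_0^\tau x(t)^{\otimes k}dt-y^{\otimes k}\Big|^2=q^k-2q^k+q^k+o(1)=o(1). \tag{22}$$

We assume nothing about the remote past. It enters only through the numbers

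$$a_i=\frac1\tau\int_0^\tau dt\int_{r<t-\tau}R(t,r)\,C(t,r)^i\,\varphi(r)^{k-i}\,dr .$$

From (4) and (13),

$$a_k=a+o(1),\qquad k\,\mathcal E(y)=\chi q^k+a_0+o(1). \tag{23}$$

Now average (2) over $[0,\tau]$ and take the scalar product with $y$. The terms in $\dot x$ and $\eta$ are $O(\tau^{-1/2})$. By (22), the term in $\xi$ gives $\mathcal E(y)+o(1)$. Thus

$$zq=\hat\Sigma q+a_{k-1}+\mathcal E(y)+o(1).$$

With $z-\hat\Sigma=1/\chi$, (21) and (23), this becomes

$$a_0+k\,a_{k-1}=(k+1)a+o(1).$$

The inequality $kC^{k-1}\varphi\le(k-1)C^k+\varphi^k$ gives $k\,a_{k-1}\le(k-1)a_k+a_0$. It follows that $a_0\ge a-o(1)$. Using (23) and (21) once more,

$$p\,\mathcal E(y)\ge\chi q^k+\frac q\chi-o(1)\ge2q^{p/2}-o(1). \tag{24}$$

So $d(y)=o(1)$: the slow part lies at the threshold. But $\langle u,y\rangle\to m_*>0$, in contradiction with (15). This proves (8) for $T>0$.

### 4.3 Back to Linear Response

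For a constant field, $\lim_{H\to0}M/H=\int_0^{t_w}R(t+t_w,s)\,ds$, with $R$ computed in zero field. By (19), we can choose waiting times $t_j\to\infty$ at the centres of growing intervals on which $\sigma\to0$. Equations (21)–(24) remain valid, and by (4) the integral is at least $a$ in the limit, for every fixed $t$.

We first exclude $q=0$, for which $z=T+1/(kT)$. Put $\chi(\tau)=\int_0^\tau R_F=(1-C_F(\tau))/T$. Integrating (3) up to $\tau$, and using the fact that $\chi(\tau)$ increases, we get

$$0\le R_F(\tau)\le1-\chi(\tau)\left[z-\frac{1-C_F(\tau)^k}{kT}\right].$$

For $q=0$ this implies $(1-C)C^{k-1}\le kT^2$ for all $0<C<1$, which is false below $T_d$.

Thus $q>0$. Since $d(y)\ge0$, (24) forces $\chi^2q^{k-1}=1$, the marginality condition of [2]. Then $q^{k-1}\ge T^2$, and (21) gives $a=(p-2)q^{p/2}/p\ge c$. This proves (9) for $0<T<T_d$.

## 5 Zero Temperature: The Time Scale Set by the Field

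### 5.1 Approach to the Threshold

Suppose that, from some time $t_0$ on, $T=0$ and $H\ge0$ is constant. Differentiating $\mathcal E(x(t))$ with the help of (13) gives

$$\dot e=\Big\langle\dot x,\ \xi+\int_0^tC^{k-1}R\,x(s)\,ds\Big\rangle=|\dot x|^2-H\dot m .$$

Hence $\varepsilon=2-p(e+Hm)$ satisfies $\dot\varepsilon=-p|\dot x|^2$ and $\varepsilon\le2-z\le2$. We show that, whatever happened before $t_0$,

$$\varepsilon(t_0+t)\le c\,t^{-2/3}\ln t\qquad(t\ge2). \tag{25}$$

The exponent $2/3$ is the one found by scaling arguments and numerically for a simple quench [7, 17].

As in [18], the solution of (3) on an interval $[s,s+\ell]$ is $e^{-\int z}$ times a sum over non-crossing pairings of ordered times, integrated over these times. Each pair $r<r'$ carries a factor $C(r',r)^{k-1}$.

With all these factors set to 1, the sum is

$$R_0(\ell)=I_1(2\ell)/\ell\asymp e^{2\ell}(1+\ell)^{-3/2},$$

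and it defines a probability on pairings. The pairings inside and outside a given pair can be chosen independently. The density of pairs at $(r,r+\tau)$ is therefore $n(\tau)=R_0(\tau)R_0(\ell-\tau)/R_0(\ell)$. By (6) and Jensen's inequality,

$$0\ge\ln R(s+\ell,s)\ge-\int_s^{s+\ell}z+\ln R_0(\ell)+(k-1)\iint_{r<r'}n(r'-r)\ln C(r',r)\,dr\,dr' . \tag{26}$$

Let $W=\int_s^{s+\ell}|\dot x|^2$, and suppose first that $\ell W\le1$. Then

$$1-C(r',r)=\tfrac12|x(r')-x(r)|^2\le\tfrac12(r'-r)\int_r^{r'}|\dot x|^2\le\tfrac12 ,$$

so that $-\ln C\le2(1-C)$. The positions of the pairs of length $\tau$ which enclose a given time have measure at most $\min(\tau,\ell-\tau)$. The double integral in (26) is thus bounded in modulus by

$$W\int_0^\ell n(\tau)\,\tau\min(\tau,\ell-\tau)\,d\tau\le c\,\ell^{3/2}W .$$

For $\ell\ge1$, (26) now yields

$$\ell\,\varepsilon(s+\ell)\le\tfrac32\ln\ell+c+c\,\ell^{3/2}W .$$

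Put $\lambda(\ell)=3\ln\ell/\ell$. For $\ell$ larger than some $\ell_0$, we conclude that

$$\varepsilon(s+\ell)\ge\lambda(\ell)\quad\Longrightarrow\quad W\ge c\,\ell^{-3/2}\ln\ell .$$

If $\ell W>1$, the same conclusion is immediate.

Each interval of length $\ell$ lowers $\varepsilon$ by $pW$. Going from $\lambda(\ell/2)\le2\lambda(\ell)$ down to $\lambda(\ell)$ therefore takes at most $c\sqrt\ell$ intervals, that is a time $c\,\ell^{3/2}$. Going from 2 down to $\lambda(\ell_0)$ takes a bounded time. Summing over $\ell=2^i\ell_0$ gives (25).

### 5.2 Consequences for the TRM

**Decay.** Take $t_0=t_w$. After the cut, $\varepsilon=p\,d(x(t))$. Inserting (25) into (15) and (16), and using $\bar\chi\ge1$, gives the two bounds (10). This proves Result 2, and with it (8) at $T=0$.

**Persistence.** Apply (25) in the field, with $t_0=0$. It gives $2-pe(t_w)\le\varepsilon_0$. Since $e$ increases after the cut, $z=pe\ge2-\varepsilon_0$ at all later times. We may assume $\varepsilon_0\le1$.

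For $s\ge t_w$, the pairing expansion gives $R(s+\tau,s)\le e^{-(2-\varepsilon_0)\tau}R_0(\tau)$. Since $\int_0^\infty e^{-2\tau}R_0(\tau)\,d\tau=1$, we have for $t\le1/\varepsilon_0$

$$\int_{t_w}^{t+t_w}R(t+t_w,s)\,ds\le1+c\,\varepsilon_0\int_0^t\tau^{-1/2}d\tau\le1+c\sqrt{\varepsilon_0}.$$

By (4) and $C\le1$,

$$\frac MH=\int_0^{t_w}R(t+t_w,s)\,ds\ge ke-1-c\sqrt{\varepsilon_0}\ge\frac{p-2}p-c\sqrt{\varepsilon_0}.$$

This proves Result 3, and with it (9) at $T=0$.

## 6 Towards an Effective Waiting Time

The argument of this section is heuristic, and Results 1–3 do not depend on it.

The Thouless–Anderson–Palmer free energy [19] of the slow part has the form $-\mathcal E(y)+\Phi(q)$. Here $q=|y|^2$ and $2\Phi'(q)=1/\chi+\chi q^{k-1}$, with $\chi=(1-q)/T$. The derivative of $\Phi(q)-(2/p)q^{p/2}$ has a double zero at the marginal value of $q$. To order $H^2$, $d(y)$ is thus the excess of free energy above threshold.

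In a field, stationarity with respect to $|y|$ and marginality give $p\,\mathcal E(y)+HM_{fc}=2q^{p/2}$. Even an infinitely old field-cooled state therefore has $d=HM_{fc}/p$. We now make three assumptions.

- At a finite age, this excess adds to the zero-field excess $d_0(t_w)\propto t_w^{-\gamma}$. Published estimates for the decay of the energy are $\gamma=2/3$ at $T=0$ [17] and $\gamma\approx0.6$ for $p=3$ at $T\approx0.8\,T_d$ [20].
- The fast relaxation which follows the cut is linear, and releases $\chi H^2/2$.
- The later aging depends on the past only through $d$.

The sample then behaves as if it had an age $t_{\rm eff}$ given, using (7), by

$$d_0(t_{\rm eff})=d_0(t_w)+\frac{p-2}{2p}\,\chi H^2,\qquad\text{that is}\qquad t_{\rm eff}^{-\gamma}=t_w^{-\gamma}+t_H^{-\gamma}, \tag{27}$$

with $t_H\propto H^{-2/\gamma}$. At $T=0$, this is the scale $H^{-3}$ of (10) and of [7].

For $t_w\ll t_H$, (27) gives $\ln(t_{\rm eff}/t_w)\propto-H^2t_w^\gamma$. This has the form of the experimental law of [4], although no barrier is involved here.

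If aging is full in zero field, the apparent sub-aging exponent is

$$\mu=\frac{d\ln t_{\rm eff}}{d\ln t_w}=\frac1{1+(t_w/t_H)^\gamma}.$$

It decreases with the field, as observed. Since $1-\mu\propto H^2$ at low fields, this mechanism would not explain the field-independent remainder of sub-aging suspected in [1].

## 7 Conclusions

We have studied the TRM of the spherical $p$-spin model without assuming linear response or any form of the aging solution. Throughout the glassy phase, the limits $H\to0$ and $t_w\to\infty$ do not commute. The scaling form (1) belongs to the regime in which the field goes to zero first. At any fixed field, the remanence decays on a time scale which no amount of waiting can extend indefinitely.

At zero temperature, the bounds hold at each time and contain the variable $H^3t$. A gap remains between the lower and upper estimates of the lifetime, and Sect. 6 suggests that the upper one has the right exponent. At positive temperature, our bound concerns running averages and carries no rate. It applies at each time whenever the decay is monotonic.

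The proof relies on the fact that the dynamics of the pure model reaches the algorithmic threshold. Mixed models are generally predicted to stay above it [21]. Whether a finite field also bounds the lifetime of their remanence is left open.

## References

1. E. Vincent, J. Hammann, M. Ocio, J.-P. Bouchaud, L. F. Cugliandolo, *Slow dynamics and aging in spin glasses*, cond-mat/9607224.
2. L. F. Cugliandolo, J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).
3. E. Vincent, J.-P. Bouchaud, D. S. Dean, J. Hammann, Phys. Rev. B **52**, 1050 (1995).
4. Y. G. Joh, R. Orbach, G. G. Wood, J. Hammann, E. Vincent, Phys. Rev. Lett. **82**, 438 (1999).
5. V. S. Zotev, G. G. Kenning, R. Orbach, cond-mat/0112489.
6. L. F. Cugliandolo, D. S. Dean, cond-mat/9505149.
7. F. Thalmann, Eur. Phys. J. B **19**, 49 and 65 (2001); cond-mat/0005162.
8. L. F. Cugliandolo, J. Kurchan, Phys. Rev. B **60**, 922 (1999).
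9. A. Crisanti, H. Horner, H.-J. Sommers, Z. Phys. B **92**, 257 (1993).
10. G. Ben Arous, A. Dembo, A. Guionnet, Probab. Theory Relat. Fields **136**, 619 (2006).
11. M. Zamfir, arXiv:0806.3519.
12. C. Jones, L. Pesenti, arXiv:2404.07881.
13. E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); A. El Alaoui, A. Montanari, M. Sellke, Ann. Probab. **49**, 2922 (2021).
14. B. Huang, M. Sellke, Commun. Pure Appl. Math. **78**, 60 (2025).
15. M. Sellke, Commun. Pure Appl. Math. **77**, 4065 (2024).
16. L. F. Cugliandolo, D. S. Dean, J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).
17. G. Folena, F. Zamponi, SciPost Phys. **15**, 109 (2023).
18. A. Guionnet, C. Mazza, Probab. Theory Relat. Fields **131**, 493 (2005).
19. J. Kurchan, G. Parisi, M. A. Virasoro, J. Phys. I France **3**, 1819 (1993).
20. A. Andreanov, A. Lefèvre, Europhys. Lett. **76**, 919 (2006).
21. J. Lang, V. Citro, L. Leuzzi, F. Ricci-Tersenghi, arXiv:2608.20623.
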